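\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\til}{\operatorname{til}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title{The Entropy of Long Ribbons via Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blackburn, Chen, and Kargin proved that the supremum $\tau_k$, over all regions, of the per-tile entropy of $k$-ribbon tilings is at most $\log k$. They conjectured that neither this bound nor the lower bound $\log(k/2)$ is tight, and they asked whether $\tau_k-\log k$ converges. We prove their conjecture and show that the limit exists and equals $\log(e/\pi)$. Large rectangles attain the same limit. Our upper bound extends the \emph{compression} technique of Defant, Foster, Li, Propp, and Young from special regions to the transfer matrices of arbitrary regions.
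\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

Kasteleyn \cite{Kasteleyn} and Temperley and Fisher \cite{TF} showed that a large square of area $2N$ has $e^{(2G/\pi+o(1))N}$ domino tilings, where $G$ is Catalan's constant. Dominoes are the case $k=2$ of the \emph{$k$-ribbons}, which are sequences of $k$ unit squares, each directly above or directly to the right of the one before. Pak \cite{Pak} studied the linear invariants of ribbon tilings, and Sheffield \cite{Sheffield} extended the theory of height functions to them. Counting them has proved harder, and no analogue of the constant $2G/\pi$ is known for any $k\geq3$.

A \emph{region} is a finite nonempty set of squares of the grid. It may be disconnected or have holes. Let $\til_k(S)$ denote the number of $k$-ribbon tilings of a region $S$. If $S$ is tileable and has area $kN$, then its \emph{per-tile entropy} is
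\[\Ent_k(S)=\frac1N\log\til_k(S).\]
Our logarithms are natural, whereas those in \cite{BCK,CK} are binary. Let $R_{a,b}$ be the $ka\times kb$ rectangle, and put
\[\tau_k=\sup_S\Ent_k(S)\qquad\text{and}\qquad\mu_k=\lim_{a,b\to\infty}\Ent_k(R_{a,b}).\]

Chen and Kargin \cite{CK} proved that the limit $\mu_k$ exists and lies between $\log(k/e)$ and $\log(ek)$. Blackburn, Chen, and Kargin \cite{BCK} then showed that $\tau_k\leq\log k$, and they recorded a construction of Bevan that gives $\tau_k\geq\log(k/2)$. For large $k$, a better lower bound comes from the enumeration of the tilings of $R_{1,2}$ by Alexandersson and Jordan \cite{AJ}, which implies $\mu_k\geq\log k-0.765$ (see \cite[Section~1]{BCK}). Thus, both $\tau_k-\log k$ and $\mu_k-\log k$ were known to lie eventually in $[-0.765,0]$.

Blackburn, Chen, and Kargin \cite[Section~1]{BCK} asked for the value of $\tau_k$, conjectured that neither of the bounds $\log(k/2)\leq\tau_k\leq\log k$ is tight, and asked whether $\tau_k-\log k$ converges. We prove the conjecture and answer the last question.

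\begin{theorem}\label{thm:main}
For $k\geq2$, we have
\[\log\frac{ek}{\pi}-O\!\left(\frac1{\sqrt k}\right)\leq\mu_k\leq\tau_k\leq\log\frac{ek}{\pi}+\frac1{7k^2}.\]
In particular, $\tau_k-\log k$ and $\mu_k-\log k$ both converge to $1-\log\pi=-0.1447\ldots$. Moreover, $\log(k/2)<\tau_k<\log k$ for every $k\geq2$.
\end{theorem}

All implied constants in this article are absolute. We do not determine $\tau_k$ exactly for any fixed $k\geq3$.

Our starting point is the compression technique of Defant, Foster, Li, Propp, and Young \cite{DFLPY}, which grew out of \cite{DLPY}. Rotate the grid by $45^\circ$ so that each $k$-ribbon occupies $k$ consecutive columns, and define the \emph{color} of a tile to be the index of its leftmost column modulo $k$. The number of tiles of each color depends only on the region. When some color is absent from a horizontally and vertically convex region, compression identifies pairs of adjacent columns and turns $k$-ribbon tilings into $(k-1)$-ribbon tilings. In general, no color is absent. However, one can still identify two adjacent columns after deleting the squares of one color, and this factors the transfer matrix between the columns. The resulting bound has one term for each color. For $0\leq\alpha\leq1$, let
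\[F(\alpha)=-\int_0^\alpha\log\left(2\sin\frac{\pi u}2\right)du.\]
This function is concave, and $F(0)=F(1)=0$.

\begin{theorem}\label{thm:upper}
Let $S$ be a region that can be tiled by $k$-ribbons, and let $\alpha_c$ be the proportion of tiles of color $c$. Then
\[\Ent_k(S)\leq\sum_{c\in\Z/k\Z}F(\alpha_c)\leq kF(1/k).\]
\end{theorem}

The next theorem shows that rectangles meet this bound as $k$, $a$, and $b$ tend to infinity at arbitrary rates.

\begin{theorem}\label{thm:lower}
For all $k\geq2$ and $b\geq a\geq2$, we have
\[\Ent_k(R_{a,b})\geq\log\frac{ek}{\pi}-O\!\left(\frac1{\sqrt k}+\sqrt{\frac{\log a}{a}}\right).\]
\end{theorem}

In Section~\ref{SecPrelim}, we fix conventions and recall some facts about compound matrices and the abacus. In Section~\ref{SecCompress}, we extend compression and prove Theorem~\ref{thm:upper}. In Section~\ref{SecLayers}, we build tilings layer by layer to prove Theorem~\ref{thm:lower}, and we deduce Theorem~\ref{thm:main}. Section~\ref{SecConclusion} lists some questions that remain open.

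\section{Preliminaries}\label{SecPrelim}

From now on, we use the rotated grid of \cite{DFLPY}. Its squares, called \emph{boxes}, are centered at the points $(x,y)\in\Z^2$ with $x+y$ odd. The box $(x,y)$ lies in column $x$ and is adjacent to the four boxes $(x\pm1,y\pm1)$. A $k$-ribbon is a connected set with one box in each of $k$ consecutive columns, and it \emph{starts} in the leftmost of them. We write $\log^+z=\log\max(z,1)$, and $H$ denotes Shannon entropy.

The \emph{compound matrix} $C_r(A)$ of a matrix $A$ has as its entries the minors $\det A[X,Y]$, where $X$ is a set of $r$ rows and $Y$ is a set of $r$ columns. By convention, $C_0(A)=(1)$. If $\sigma_1\geq\sigma_2\geq\cdots$ are the singular values of $A$, then the Euclidean operator norm of $C_r(A)$ is
\begin{equation}\label{eq:norm}
\|C_r(A)\|=\sigma_1\cdots\sigma_r.
\end{equation}

The boxes in two consecutive columns of the grid form an infinite path under adjacency. A \emph{zigzag graph} is a finite subgraph of this path. Its \emph{matrix} is its biadjacency matrix, with rows indexed by its boxes in the left column and columns indexed by its boxes in the right column, both listed from bottom to top. For a path with $v$ vertices, the nonzero singular values of this matrix are the positive eigenvalues of the path, namely
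\begin{equation}\label{eq:path}
2\cos\frac{\pi j}{v+1}\qquad(1\leq j\leq v/2).
\end{equation}

\begin{lemma}\label{lem:minors}
Let $A$ be the matrix of a zigzag graph. Then $\det A[X,Y]=1$ if the order-preserving bijection $X\to Y$ sends each vertex to a neighbor, and $\det A[X,Y]=0$ otherwise.
\end{lemma}

\begin{proof}
The nonzero terms of the determinant correspond to perfect matchings between $X$ and $Y$. Edges of a zigzag graph do not cross, so such a matching must preserve order.
\end{proof}

We also need the classical abacus description of ribbons (see \cite{DLPY,SW}). A \emph{profile} is a function $\varphi\colon\Z\to\Z$ such that $\varphi(x)\equiv x\pmod2$ and $|\varphi(x)-\varphi(x-1)|=1$ for all $x$. Place a \emph{bead} at each $x$ with $\varphi(x)<\varphi(x-1)$. A \emph{jump} moves a bead from a position $\ell$ to the position $\ell+k$, which must be empty. It raises $\varphi$ by $2$ at $\ell,\ldots,\ell+k-1$, so the graph of $\varphi$ sweeps out a $k$-ribbon that starts in column $\ell$. A sequence of jumps therefore produces a tiling of the region between the initial and final profiles. If two of its tiles meet a common column, then the one that was produced first is the lower one in that column.

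\section{Compression}\label{SecCompress}

Fix a tileable region $S$ of area $kN$. Let $S_i$ be the set of its boxes in column $i$, and let $m_i=|S_i|$. If a tiling has $p_i$ tiles starting in column $i$, then $m_i=p_{i-k+1}+\cdots+p_i$. As observed in \cite{DFLPY,Pak}, these equations determine the numbers $p_i$, which are therefore the same for all tilings. So is the number
\[r_i=m_i-p_i=m_{i-1}-p_{i-k}\]
of tiles that meet both column $i-1$ and column $i$.

Let $\mathcal W_i$ be the set of colorings $S_i\to\Z/k\Z$ that use the color $j$ exactly $p_j$ times for each $j$ with $i-k<j\leq i$. Given $w\in\mathcal W_{i-1}$ and $w'\in\mathcal W_i$, delete all boxes of color $i$ from both columns, and pair off the $r_i$ remaining boxes of one column with those of the other from bottom to top. Set $T_i(w,w')=1$ if every pair consists of two adjacent boxes of the same color, and set $T_i(w,w')=0$ otherwise. Finally, let $A_i$ be the matrix of the zigzag graph induced on $S_{i-1}\cup S_i$.

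\begin{proposition}\label{prop:compression}
After a reordering of its rows and a reordering of its columns, $T_i$ is block diagonal with every block equal to $C_{r_i}(A_i)$. Furthermore,
\[\til_k(S)\leq\prod_i\|C_{r_i}(A_i)\|.\]
\end{proposition}

\begin{proof}
A coloring $w\in\mathcal W_{i-1}$ is specified by the set $X$ of boxes whose color is not $i$, together with the \emph{compressed word} that lists the colors of these boxes from bottom to top. The set $X$ can be any $r_i$-subset of $S_{i-1}$. Independently, the compressed word can be any word in which $j$ occurs $p_j$ times for $i-k<j<i$. In the same way, a coloring $w'\in\mathcal W_i$ is specified by an $r_i$-subset $Y$ of $S_i$ and a word from the same collection. By Lemma~\ref{lem:minors}, the entry $T_i(w,w')$ is $\det A_i[X,Y]$ if the two compressed words agree, and it is $0$ otherwise. This proves the first claim, which gives $\|T_i\|=\|C_{r_i}(A_i)\|$.

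Given a tiling, assign to each box the color of its tile. Since tiles do not cross, we obtain colorings $w_i\in\mathcal W_i$ with $T_i(w_{i-1},w_i)=1$ for all $i$. Conversely, given such colorings, join all of the paired boxes. A box of color $c$ in column $i$ is joined to a box on its left unless $i\equiv c\pmod k$, and it is joined to a box on its right unless $i+1\equiv c\pmod k$. The resulting chains are thus $k$-ribbons, and the two constructions are mutually inverse.

Suppose $S$ lies in columns $1,\ldots,z$. Then $\mathcal W_0$ and $\mathcal W_{z+1}$ each consist of the empty coloring, so $T_1\cdots T_{z+1}$ is the $1\times1$ matrix with entry $\til_k(S)$. The second claim follows because the operator norm is submultiplicative.
\end{proof}

If $p_{i-k}=p_i=0$, then the blocks have size $1$, and $T_i$ is an identity matrix. Discarding these factors for all $i$ in one residue class is the compression of \cite[Proposition~3.1]{DFLPY}. The order-preserving pairing also appears in \cite[Lemma~1]{BCK}, where the bound $\log k$ comes from estimating, in effect, the largest row sum of each $T_i$. The block decomposition lets us use the operator norm instead. The blocks are free-fermion transfer matrices, a type of matrix that Lieb \cite{Lieb} used for dimers, and a similar conservation of a word occurs in the spin chain of Maassarani and Mathieu \cite{MM}.

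\begin{lemma}\label{lem:norm}
Let $A$ be the matrix of a zigzag graph with $v$ vertices. Let $0<\alpha\leq1$ and $\lambda=2\sin(\pi\alpha/2)$. Then, for every $r$,
\[\log\|C_r(A)\|\leq r\log\lambda+\frac v2\bigl(F(\alpha)-(1-\alpha)\log\lambda\bigr).\]
\end{lemma}

\begin{proof}
Define
\[g(A)=\max_r\log\bigl(\lambda^{-r}\|C_r(A)\|\bigr)=\sum_j\log^+(\sigma_j/\lambda),\]
where the equality comes from \eqref{eq:norm}. The second expression shows that $g$ is additive over connected components. The first shows that deleting an edge cannot increase $g$. Indeed, by Lemma~\ref{lem:minors}, the entries of $C_r(A)$ remain nonnegative and do not increase.

Let $g_v$ be the value of $g$ for a path with $v$ vertices. Cutting a path with $sv$ vertices into $s$ equal pieces gives $sg_v\leq g_{sv}$. By \eqref{eq:path}, the quotient $g_{sv}/(sv)$ is asymptotic to a Riemann sum as $s\to\infty$, so
\[\frac{g_v}v\leq\int_0^{1/2}\log^+\frac{2\cos\pi x}\lambda\,dx=\frac12\int_\alpha^1\log\frac{2\sin(\pi u/2)}\lambda\,du=\frac{F(\alpha)-(1-\alpha)\log\lambda}2.\]
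Summing over the components of the graph completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix a color $c$. Each tile has exactly one box in each residue class of columns, so
\[\sum_{i\equiv c}(m_{i-1}+m_i)=2N\qquad\text{and}\qquad\sum_{i\equiv c}r_i=(1-\alpha_c)N.\]
Applying Lemma~\ref{lem:norm} with the same $\alpha$ for all $i\equiv c\pmod k$ yields
\[\sum_{i\equiv c}\log\|C_{r_i}(A_i)\|\leq N\Bigl(F(\alpha)+(\alpha-\alpha_c)\log\bigl(2\sin\tfrac{\pi\alpha}2\bigr)\Bigr).\]
As $\alpha\to\alpha_c$, the right-hand side tends to $NF(\alpha_c)$, even if $\alpha_c=0$. The first inequality now follows from Proposition~\ref{prop:compression}, and the second follows from the concavity of $F$.
\end{proof}

Integrating the series $-\log\frac{\sin\pi x}{\pi x}=\sum_{j\geq1}\zeta(2j)x^{2j}/j$ gives
\begin{equation}\label{eq:series}
kF(1/k)=\log\frac{ek}\pi+\sum_{j\geq1}\frac{\zeta(2j)}{j(2j+1)(2k)^{2j}}<\log\frac{ek}\pi+\frac1{7k^2}
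\end{equation}
for $k\geq2$. The inequality holds because $k^2$ times the sum decreases with $k$ and equals $0.1388\ldots$ when $k=2$.

\subsection{Two examples}
For $k=2$, we have $2F(1/2)=2G/\pi=\mu_2$. Hence, Theorem~\ref{thm:upper} is sharp for dominoes, and $\tau_2=2G/\pi$.

For $k=3$, we have $e^{3F(1/3)}=2.6358\ldots$. By \cite[Section~2]{DFLPY}, the $3$-ribbons correspond to the two stones and the two nonvertical bones of the hexagonal grid. Thus, every set of $3N$ hexagonal cells has at most $2.636^N$ tilings by these four prototiles. The bound from \cite{BCK} is $3^N$.

\section{Layers}\label{SecLayers}

We turn to Theorem~\ref{thm:lower}. We first assign the tiles to layers at random, treating the colors independently, so that a typical layer meets a column in about $\sqrt k$ tiles. We then choose the order of the tiles within each layer. The first step contributes about $\log(e\sqrt k/\pi)$ to the entropy per tile, and the second contributes about $\log\sqrt k$.

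The array used in the first step is a discrete version of Boutillier's bead model \cite{Boutillier}, whose entropy was computed by Sun \cite{Sun}. We need uniform error terms, so we construct the array directly, using a Markov chain of maximal entropy as in Parry \cite{Parry}. Let $Q=\{0,\ldots,a-1\}\times\{0,\ldots,b-1\}$. The $d$-th \emph{diagonal} of $\Z^2$ is the set of points $(i,j)$ with $j-i=d$.

\begin{lemma}\label{lem:array}
Let $q$ and $n$ be positive integers with $n\leq a\leq b$, and let $M=(q+1)n$. There is a random function $h\colon\Z^2\to\Z$ with the following properties.
\begin{enumerate}
\item[(i)] The function $h$ is strictly increasing in each variable.
\item[(ii)] For all $(i,j)$, we have $0<h(i,j)-M\lfloor(i+j)/(2n)\rfloor<2M$.
\item[(iii)] Any given integer is a value of $h$ on any given diagonal with probability $1/(q+1)$.
\item[(iv)] We have $H(h|_Q)\geq ab\left(\log\frac{eq}\pi-O\bigl(\frac1n+\frac{n\log(2n)}a\bigr)\right)$.
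\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=qn$, let $U$ be the $L\times L$ matrix with ones on and above the diagonal and zeros below it, and let $K=C_n(U)$. Consider subsets $X=\{x_1<\cdots<x_n\}$ and $Y=\{y_1<\cdots<y_n\}$ of $\{1,\ldots,L\}$. Each row of $U[X,Y]$ consists of zeros followed by ones, and the number of zeros weakly increases from row to row. The determinant therefore vanishes unless the $s$-th row has exactly $s-1$ zeros for every $s$. In other words, $K(X,Y)=1$ if
\begin{equation}\label{eq:interlace}
x_1\leq y_1<x_2\leq y_2<\cdots<x_n\leq y_n,
\end{equation}
and $K(X,Y)=0$ otherwise.

Up to the signs of its rows and columns, $U^{-1}$ is the matrix of a path with $2L$ vertices. Let $\Lambda=\|K\|$. Using \eqref{eq:norm}, \eqref{eq:path}, and the Stirling estimate $(2n-1)!!\leq\sqrt2\,(2n/e)^n$, we find that
\[\Lambda=\prod_{s=1}^n\left(2\sin\frac{(2s-1)\pi}{4L+2}\right)^{-1}\geq\frac{(2L/\pi)^n}{(2n-1)!!}\geq e^{n\eta},\qquad\text{where }\eta=\log\frac{eq}\pi-\frac1n.\]

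Since $K$ is nonnegative, there are nonnegative unit vectors $f$ and $g$ with $Kg=\Lambda f$ and $K^{\mathsf T}f=\Lambda g$. Then $\nu(X,Y)=f(X)K(X,Y)g(Y)/\Lambda$ is a probability distribution with marginals $f^2$ and $g^2$. Taking the expectation of $-\log\nu$ gives $H(X,Y)=\log\Lambda+\frac12H(X)+\frac12H(Y)$, or equivalently,
\begin{equation}\label{eq:rate}
H(X\mid Y)+H(Y\mid X)=2\log\Lambda.
\end{equation}
Let $(X_d)_{d\in\Z}$ be the Markov chain in which $(X_d,X_{d-1})$ and $(X_d,X_{d+1})$ both have distribution $\nu$ for each even $d$. Take independent copies $(X^\beta_d)_{d\in\Z}$ of this chain for $\beta\in\Z$, along with an independent uniformly random $\xi\in\{0,\ldots,M-1\}$. Given $(i,j)$, write $i+j=2n\beta+r$ with $0\leq r<2n$, let $x$ be the $(\lfloor r/2\rfloor+1)$-th smallest element of $X^\beta_{j-i}$, and set
\[h(i,j)=\xi+\beta M+x+\lceil r/2\rceil.\]

Fix $\beta$ and two consecutive diagonals. By \eqref{eq:interlace}, the values of $x+\lceil r/2\rceil$ on these diagonals for $r=0,\ldots,2n-1$ satisfy
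\[1\leq x_1<y_1+1<x_2+1<y_2+2<\cdots<y_n+n\leq M.\]
This proves (i) and (ii). The set of values of $h$ on the $d$-th diagonal has the form $\xi+\bigcup_\beta(\beta M+V^\beta)$, where the $V^\beta$ are identically distributed $n$-subsets of $\{1,\ldots,M\}$. Averaging over $\xi$ shows that it contains a given integer with probability $n/M$, which proves (iii).

For (iv), define a \emph{brick} to be a set of the form
\[\{(i,j):\lfloor(i+j)/(2n)\rfloor=\beta,\ \lfloor(j-i)/2\rfloor=\delta\}.\]
It has $2n$ points, any two of which differ by at most $n$ in each coordinate. Given $\xi$, the values of $h$ on this brick carry the same information as $(X^\beta_{2\delta},X^\beta_{2\delta+1})$. Let $\Omega$ be the union of the bricks that meet $Q$. Then $|\Omega\setminus Q|\leq(a+2n)(b+2n)-ab\leq8nb$. Condition on $\xi$, and reveal the bricks of $\Omega$ in order of increasing $\delta$. By the Markov property and \eqref{eq:rate}, each has conditional entropy at least $2\log\Lambda$, so $H(h|_\Omega)\geq|\Omega|\eta$. By (ii), each value of $h$ has entropy at most $\log(2M)$. Hence,
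\[H(h|_Q)\geq|\Omega|\eta-|\Omega\setminus Q|\log(2M)=ab\eta-|\Omega\setminus Q|\bigl(\log(2M)-\eta\bigr).\]
Since $\log(2M)-\eta=O(\log(2n))$, this proves (iv).
\end{proof}

We now convert arrays into tilings. A \emph{label} is a triple $t=(c,i,j)$ with $0\leq c<k$ and $(i,j)\in Q$. Put $\ell(t)=c+k(j-i)$. Let $h_0,\ldots,h_{k-1}$ be independent copies of the function from Lemma~\ref{lem:array}, and define the \emph{layer} of $t$ to be $\mathbf h(t)=h_c(i,j)$. A label $t'$ is a \emph{candidate} for $t$ if
\[\mathbf h(t')=\mathbf h(t)\qquad\text{and}\qquad\ell(t)-k<\ell(t')<\ell(t).\]
Let $Z_t$ be the number of candidates for $t$. Let $E_t=\mathbf h(t)$ if $Z_t=0$, and let $E_t$ be a blank symbol otherwise.

\begin{lemma}\label{lem:layers}
We have
\[\log\til_k(R_{a,b})\geq H(\mathbf h)+\sum_t\bigl(\E\log^+Z_t-H(E_t)\bigr).\]
\end{lemma}

\begin{proof}
Start with beads at all positions less than $k$, and let each of the $ka$ rightmost beads jump $b$ times. The region swept out is $R_{a,b}$. We give the label $t=(c,i,j)$ to the $(j+1)$-th jump of the bead that begins at $c-ki$. The corresponding tile starts in column $\ell(t)$.

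The jumps may be performed in any order in which $(c,i,j)$ precedes $(c,i+1,j)$ and $(c,i,j+1)$. Indeed, when it is time for the jump $t=(c,i,j)$, the beads farther right in the same residue class have each jumped at least $j+1$ times, so the position $\ell(t)+k$ is empty. The label of each tile can be read from the resulting tiling: its starting column determines $c$ and $j-i$, and the tiles with a given starting column appear from bottom to top in order of increasing $i$.

Given $\mathbf h$, let each label $t$ with $Z_t>0$ choose one of its candidates as its \emph{parent}, uniformly and independently. Form a list for each layer by inserting its labels in order of increasing $\ell$, breaking ties by a fixed rule. A label is inserted immediately after its parent, or at the end of the current list if it has no parent. Then concatenate the lists in order of increasing layer. By Lemma~\ref{lem:array}(i), the jumps can be performed in this order. Let $\mathbf T$ be the resulting random tiling.

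We claim that $\mathbf T$ and the variables $E_t$ determine $\mathbf h$ and all of the parents. The variable $E_t$ tells us whether $t$ has a parent. Suppose that it does, and consider the tiles that meet column $\ell(t)$ but start farther left. The parent of $t$ is one of them. None of them comes between $t$ and its parent in our order, since each either belongs to another layer or was inserted before $t$. Thus, the parent of $t$ is the highest of these tiles that lies below $t$ in column $\ell(t)$, and we can read it from $\mathbf T$. Each label belongs to the same layer as its parent, and the variables $E_t$ record the layers of the labels without parents. We therefore recover $\mathbf h$ by induction on $\ell$.

The joint entropy of $\mathbf h$ and the parents is $H(\mathbf h)+\sum_t\E\log^+Z_t$. By the claim, this is at most $H(\mathbf T)+\sum_tH(E_t)$, and $H(\mathbf T)\leq\log\til_k(R_{a,b})$.
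\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take
\[q=\lfloor\sqrt k\rfloor,\qquad n=\min\bigl(q,\lfloor\sqrt{a/\log a}\rfloor\bigr),\qquad B=\frac k{q+1}.\]
Then $1\leq n\leq a$ and $B\geq q/2$. For $(i,j)\in Q$, let $D(i,j)$ be the sum of $\E\log^+Z_t-H(E_t)$ over the $k$ labels $t=(c,i,j)$. Call $(i,j)$ \emph{interior} if $Q$ contains every point that differs from it by at most $2n$ in each coordinate. At most $8nb$ points of $Q$ are not interior.

First, suppose that $(i,j)$ is interior, and let $t=(c,i,j)$. Consider the condition
\[\ell(t)-k<c'+kd'<\ell(t).\]
It has no integer solution $d'$ if $c'=c$. If $c'\neq c$, it has exactly one, which is $j-i$ or $j-i-1$. By Lemma~\ref{lem:array}(i), the function $h_{c'}$ takes the value $\mathbf h(t)$ at most once on the $d'$-th diagonal. If it does so at $(i',j')$, then (ii) gives $|i'+j'-i-j|<4n$, so $(i',j')\in Q$. It now follows from (iii) and independence that $Z_t$ is binomial with parameters $k-1$ and $1/(q+1)$. In particular,
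\[\E\frac1{Z_t+1}=\frac1B\left(1-\Bigl(\frac q{q+1}\Bigr)^k\right)\leq\frac1B.\]
For integers $z\geq0$, we have $\log^+z\geq\log(z+1)-2/(z+1)$. Jensen's inequality therefore gives $\E\log^+Z_t\geq\log B-2/B$. The probability $\varepsilon$ that $Z_t=0$ is at most $e^{-(k-1)/(q+1)}\leq e^{1-q}$. Since $\mathbf h(t)$ has fewer than $2M\leq4q^2$ possible values,
\[H(E_t)\leq\varepsilon\log(e/\varepsilon)+\varepsilon\log(2M)=O(qe^{-q}).\]
We conclude that
\begin{equation}\label{eq:interior}
D(i,j)\geq k\bigl(\log B-O(1/q)\bigr).
\end{equation}

Next, let $(i,j)\in Q$ be arbitrary. The $k$ labels $(c,i,j)$ occupy fewer than $2M$ layers. If $s\geq1$ of them share a layer, then, in order of increasing $c$, they have at least $0,1,\ldots,s-1$ candidates. They thus contribute at least $\log((s-1)!)\geq s\log s-2s$ to $\sum_c\log^+Z_{(c,i,j)}$. By convexity,
\[\sum_c\log^+Z_{(c,i,j)}\geq k\log\frac k{2M}-2k=k\bigl(\log B-\log(2n)-2\bigr).\]
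Fewer than $2M$ of these labels have no candidate, so $\sum_cH(E_{(c,i,j)})\leq k\log2+2M\log(2M)$. Because $n\leq q$ and $n\log(q/n)\leq q$, we have
\[2M\log(2M)\leq4nq\bigl(2\log(2n)+\log(q/n)\bigr)=O(k\log(2n)).\]
Hence,
\begin{equation}\label{eq:boundary}
D(i,j)\geq k\bigl(\log B-O(\log(2n))\bigr).
\end{equation}

Now apply Lemma~\ref{lem:layers}. We bound $H(\mathbf h)=kH(h_0|_Q)$ by Lemma~\ref{lem:array}(iv), use \eqref{eq:interior} at the interior points, and use \eqref{eq:boundary} at the others. Dividing by the number $kab$ of tiles gives
\[\Ent_k(R_{a,b})\geq\log\frac{eq}\pi+\log\frac k{q+1}-O\!\left(\frac1n+\frac{n\log(2n)}a\right).\]
The first two terms sum to $\log(ek/\pi)-O(1/q)$, and our choice of $n$ makes the total error $O\bigl(1/\sqrt k+\sqrt{(\log a)/a}\bigr)$.
\end{proof}

Theorem~\ref{thm:lower} shows that $\tau_k>\log(k/2)$ for large $k$. The following simple construction handles every $k$. For odd $k$, its bound is the one that Chen and Kargin \cite{CK} obtained from their stair regions.

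\begin{proposition}\label{prop:small}
For every $k\geq2$, we have $\tau_k\geq\frac12\log\lfloor(k+1)^2/4\rfloor>\log(k/2)$.
\end{proposition}

\begin{proof}
If $k$ is odd, place beads at the even integers. If $k$ is even, place them at the integers $x$ for which $x+\lfloor x/k\rfloor$ is even. In both cases, exactly one of $x$ and $x+k$ holds a bead. Let each of the $ks$ beads in $[0,2ks)$ jump once. These jumps can be performed in any order, and they always sweep out the same region.

Build an order by inserting the jumps from left to right. Suppose $x\geq k$ holds a bead, and let $Z$ be the number of beads initially in the open interval $(x-k,x)$. The jump from $x$ can be inserted in $Z+1$ positions relative to the jumps of those beads, and the choice can be read from column $x$ of the tiling. If $k$ is odd, then $Z+1=(k+1)/2$. If $k$ is even, then $Z+1$ is $k/2+1$ for even $x$ and $k/2$ for odd $x$, and each case accounts for half of the beads. Letting $s\to\infty$ gives the result.
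\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Letting $a,b\to\infty$ in Theorem~\ref{thm:lower} gives the lower bound on $\mu_k$, and $\mu_k\leq\tau_k$ by definition. The upper bound on $\tau_k$ follows from Theorem~\ref{thm:upper} and \eqref{eq:series}. It is less than $\log k$ because $\log(\pi/e)>1/28$. Finally, Proposition~\ref{prop:small} gives $\tau_k>\log(k/2)$.
\end{proof}

\section{Conclusion and Open Problems}\label{SecConclusion}

We have shown that $\tau_2=\mu_2$ and that $\tau_k-\mu_k=O(k^{-1/2})$. It is natural to ask whether large rectangles are always optimal.

\begin{question}
Is $\tau_k=\mu_k$ for every $k$? What are $\tau_3$ and $\mu_3$?
\end{question}

The error terms on the two sides of Theorem~\ref{thm:main} have different orders. The lower bound loses about $1/q$ by discretizing the layers and about $q/k$ by making them recoverable from the tiling. The upper bound treats each transfer matrix separately, so it ignores the fact that consecutive matrices become block diagonal with respect to different compressed words.

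\begin{question}
What is the order of magnitude of $\mu_k-\log(ek/\pi)$? Is this quantity, which is positive for $k=2$, negative for large $k$?
\end{question}

Theorem~\ref{thm:lower} does not identify the constant when $a$ is fixed. For $a=1$, Chen and Kargin \cite{CKStrips} computed the growth rate of the number of tilings for $k\leq8$, and their values increase by about $0.612$ with each increment of $k$.

\begin{question}
For fixed $a$, does $\lim_{b\to\infty}\Ent_k(R_{a,b})-\log k$ converge as $k\to\infty$, and if so, to what?
\end{question}

\end{document}
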